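\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\dt}{\,\mathrm{d}t}

\begin{document}

\title{A Simple Rounding of the Time-Indexed LP for Weighted Completion Time on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li [FOCS 2017] proved that the time-indexed LP for total weighted completion time on unrelated machines can be rounded within a factor of $1.5-1/6000$. We give a short, self-contained proof of this theorem, with the better factor $177/128<1.383$. The machines are visited in a fixed order or in its reverse. Each machine claims a set of jobs by pivotal rounding, and each job goes to the first machine that claims it. The proof uses no grouping of jobs, no theorem on strong negative correlation and no numerical computation. It also applies when the weights depend on the machines.
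\end{abstract}

\section{Introduction}

Minimizing total weighted completion time on unrelated machines is a standard test for randomized rounding. Assigning the jobs independently gives a $1.5$-approximation \cite{SS02,SS99,Sku01}, and that method cannot do better. Bansal, Srinivasan and Svensson \cite{BSS16} were the first to get below $1.5$, starting from a semidefinite relaxation. Li \cite[Theorem~1.4]{Li17} then showed that the time-indexed linear program suffices.

The ratio has since been improved several times, but the proofs remain long. All those that we know place the jobs into groups or size classes and design a rounding that discourages conflicts inside a group. They then show, by a case analysis or by computer, that the groups catch enough of the conflicts. In this paper we prove Li's theorem without forming groups.

\subsection{Definition of the Problem and Our Result}

An instance of $R||\sum_j w_jC_j$ consists of machines $M=\{1,\dots,m\}$ and a set $J$ of jobs. Job $j$ has weight $w_j>0$ and takes time $p_{i,j}\in\mathbb Z_{>0}$ on machine $i$. Each job runs on one machine without interruption, and a machine runs one job at a time. The cost of a schedule is $\sum_j w_jC_j$, where $C_j$ is the time at which $j$ completes.

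Let $T$ be an upper bound on the makespan of schedules without idle time. The time-indexed LP has a variable $x_{i,j,s}\ge 0$ for each machine $i$, job $j$ and integer $s\in[0,T-p_{i,j}]$. It stands for running $j$ on $i$ during $(s,s+p_{i,j}]$.\footnote{Constraint~\eqref{eq:capacity} is imposed on every unit slot of $(0,T]$. We name a slot by its right endpoint, whereas the display in \cite{Li17} uses the left one.}
\begin{equation}
\min\quad \sum_j w_j\sum_{i,s}x_{i,j,s}(s+p_{i,j})\qquad\text{s.t.}\tag{LP}\label{lp}
\end{equation}
\begin{align}
\sum_{i,s}x_{i,j,s}&=1 &&\forall j\in J,\label{eq:assign}\\
\sum_{j,s:\ s<t\le s+p_{i,j}}x_{i,j,s}&\le 1 &&\forall i\in M,\ t\in\{1,\dots,T\}.\label{eq:capacity}
\end{align}

\begin{theorem}\label{thm:main}
Let $\alpha=177/128<1.383$. There is a randomized algorithm that turns any feasible solution $x$ of \eqref{lp} into a schedule of expected cost at most
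\[
\alpha\sum_j w_j\sum_{i,s}x_{i,j,s}(s+p_{i,j}).
\]
Given the list of non-zero variables of $x$, it runs in time polynomial in the length of this list. In particular, the integrality gap of \eqref{lp} is at most $\alpha$.
\end{theorem}

Theorem~1.4 of \cite{Li17} is this statement with $1.5-1/6000$ in place of $\alpha$. (That paper also has results on precedence constraints, which we do not discuss.) As there, the rounding makes no assumption on $T$, and a sparse near-optimal $x$ for large $T$ can be obtained from \cite{IL16}.

\subsection{Our Techniques}

Let $y_{i,j}$ be the fraction of job $j$ that the LP puts on machine $i$. Visit the machines one by one, and let $r_{i,j}$ be the fraction of $j$ on $i$ and the machines after it. If $i$ claims $j$ with probability $y_{i,j}/r_{i,j}$ and the first claim wins, then $j$ goes to $i$ with probability exactly $y_{i,j}$. Each machine is still free to correlate its own claims. We let it round them two at a time in Smith order, preserving the load it expects to receive. This leaves at most one undecided job in any prefix of the order, whatever the job sizes are. That is why we need no size classes.

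To see the gain, take $n$ unit jobs spread evenly over $n$ machines. Independent rounding puts about one ordered pair of distinct jobs on each machine, in expectation. Now consider a machine at which a fraction $r$ of every job remains, and suppose that $1/r$ is an integer. It claims exactly $1/r$ jobs, and any two of them are both still free with probability at most $r^2$. The expected number of ordered pairs is thus at most $r^2\cdot\frac1r(\frac1r-1)=1-r$. The saving is \emph{linear} in $r$, and our general bound has the same form. So it is enough for each $r_{i,j}$ to be at least $1/2$ on average, which we get by reversing the order of the machines with probability $1/2$.

\paragraph{Sources of the Ingredients}
Pivotal rounding is due to Deville and Till\'e \cite{DT98} and Srinivasan \cite{Sri01}, and its size-weighted form is standard. Load-preserving rounding steps were applied to our problem, within size classes, by Li \cite{Li25}. Correlated claims with probabilities $y/r$ come from online matching. They are used by Naor, Srinivasan and Wajc \cite{NSW25}, and by Braverman et al.\ \cite{BDP25}, who draw them by pivotal sampling in order of weight. The latter is the closest earlier algorithm to ours that we know. Choosing between an order and its reverse appears in the contention resolution schemes of Ma, MacRury and Stein \cite{MMS25}. The reduction to prefixes of the Smith order is the one in \cite{BSS16}, and our lower bound on the LP is a variant of the mean busy time argument (see \cite{Goe97}). Our contribution is the combination of these tools and its analysis.

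\subsection{Other Related Work}

The proof in \cite{Li17} shifts the LP intervals, separates good jobs from bad ones, and groups the bad jobs by dyadic time blocks. It then invokes the strong negative correlation theorem of \cite{BSS16} and analyzes a decomposition of $x$ into configurations case by case. The correlation theorem has been sharpened in \cite{BQS24,Har26}, but substituting these versions leaves the other steps in place. With new correlation schemes and groupings, Im and Shadloo \cite{IS20} and Im and Li \cite{IL23} obtained the ratios $1.488$ and $1.45$ from \eqref{lp}. Harris \cite{Har24} and Harris et al.\ \cite{HLRV26} obtained $1.398$ and $1.387$ from the semidefinite relaxation, using size classes and numerical computation.

Li \cite{Li25} gave a $(1.36+\epsilon)$-approximation by iterative rounding of the configuration LP, with a computer-assisted analysis, and remarked that \eqref{lp} could be used instead. Tong and Xu \cite{TX26} improved the ratio in that framework to $1.3168+\epsilon$. These two ratios are better than ours. Both require the weights to be independent of the machines.

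\paragraph{Organization}
Section~\ref{sec:alg} describes the algorithm and Section~\ref{sec:analysis} analyzes it. Neither relies on any of the results cited above. We write $u_+=\max\{u,0\}$, and sums over $j\ne k$ range over ordered pairs.

\section{$1.383$-Approximation Based on the Time-Indexed LP}

\subsection{Rounding Algorithm}\label{sec:alg}

\paragraph{Pivotal Rounding}
The subroutine takes probabilities $q_1,\dots,q_n\in[0,1]$ and sizes $a_1,\dots,a_n>0$, and returns a random vector $Z\in\{0,1\}^n$. It starts from $z=q$. As long as $z$ has two or more fractional coordinates, let $j$ and $k$ be the \emph{first} two. The points of $[0,1]^n$ obtained by changing only $z_j$ and $z_k$, with $a_jz_j+a_kz_k$ held fixed, form a segment that contains $z$ and does not end at $z$. Move to a random endpoint of this segment, with probabilities chosen so that the expected move is zero. If a single fractional coordinate $z_j$ remains at the end, set it to $1$ with probability $z_j$ and to $0$ otherwise. Return $Z=z$.

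Integral coordinates never change and every step creates a new one, so there are at most $n$ steps.

\paragraph{Obtaining the Schedule}
Let $y_{i,j}=\sum_s x_{i,j,s}$ and $J_i=\{j:y_{i,j}>0\}$. By \eqref{eq:assign}, $\sum_i y_{i,j}=1$ for every job $j$. The \emph{Smith order} on $J_i$ lists the jobs by non-increasing $w_j/p_{i,j}$, with ties broken in a fixed way. The schedule is built by Algorithm~\ref{alg:main}. For $j\notin J_i$ we set $q_{i,j}=Z_{i,j}=0$.

\begin{algorithm}[ht]
\caption{Rounding a solution of \eqref{lp}}\label{alg:main}
\begin{algorithmic}[1]
\STATE order the machines as $1,\dots,m$ or as $m,\dots,1$, each with probability $1/2$
\STATE let $r_{i,j}=y_{i,j}+\sum_{h\text{ after }i}y_{h,j}$
\STATE independently for each machine $i$, obtain $(Z_{i,j})_{j\in J_i}$ by pivotal rounding in Smith order, with probabilities $q_{i,j}=y_{i,j}/r_{i,j}$ and sizes $a_{i,j}=r_{i,j}p_{i,j}$; machine $i$ \emph{claims} job $j$ if $Z_{i,j}=1$
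\STATE assign each job to the first machine that claims it
\STATE on each machine, run the assigned jobs in Smith order without idle time
\end{algorithmic}
\end{algorithm}

Every job $j$ is assigned, because the last machine $i$ with $y_{i,j}>0$ has $q_{i,j}=1$. Only pairs with $y_{i,j}>0$ need to be handled. So if $x$ has $N$ non-zero variables, the algorithm uses $O(N\log N)$ arithmetic operations and $O(N)$ biased coins. The numbers have polynomial length: if $D$ is a common denominator of $x$, every product $a_jz_j$ in the subroutine remains an integer multiple of $1/D$.

\subsection{Analysis of the Algorithm}\label{sec:analysis}

\paragraph{Properties of the Rounding}
The first lemma concerns the claims of one machine. The second passes from claims to assignments.

\begin{lemma}\label{lem:pivot}
The output of pivotal rounding has the following properties.
\begin{enumerate}
\item[(a)] $\E[Z_j]=q_j$ for all $j$, and $\E[Z_jZ_k]\le q_jq_k$ for all $j\ne k$.
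\item[(b)] For every prefix $S=\{1,\dots,\ell\}$, with $L=\sum_{j\in S}a_jq_j$,
\[
\sum_{j\ne k\in S}a_ja_k\E[Z_jZ_k]\le \frac54L^2-\sum_{j\in S}a_jq_j\min\{a_j,L\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given the past, the move $\Delta$ made in a step has mean zero, and $\Delta_j\Delta_k\le0$ for all $j\neq k$. Hence $z_j$ is a martingale and $z_jz_k$ is a supermartingale. This gives (a).

For (b), let $Y=\sum_{j\in S}a_jZ_j$, so that $\E[Y]=L$. Let $z$ be the vector at the first moment when at most one coordinate in $S$ is fractional. The number of steps is bounded, so $\E[z]=q$. Since $S$ is a prefix, every earlier step changed two coordinates in $S$, and so $\sum_{j\in S}a_jz_j=L$. If no coordinate in $S$ is fractional, then $Y=L$. Otherwise let $f$ be the fractional one and put $v=a_fz_f$. Then $Y-L=a_f(Z_f-z_f)$, whose second moment given $z$ is
\[
a_f^2z_f(1-z_f)=v(L-v)+v(a_f-L).
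\]
As $v(L-v)\le L^2/4$, in both cases we have
\[
\E\big[(Y-L)^2\mid z\big]\le \frac{L^2}4+\sum_{j\in S}a_jz_j(a_j-L)_+ .
\]
Taking expectations gives $\E[Y^2]\le\frac54L^2+\sum_{j\in S}a_jq_j(a_j-L)_+$. Now subtract the diagonal terms $\sum_{j\in S}a_j^2q_j$ from both sides, and use $a_j-(a_j-L)_+=\min\{a_j,L\}$.
\end{proof}

Let $X_{i,j}\in\{0,1\}$ indicate that job $j$ is assigned to machine $i$.

\begin{lemma}\label{lem:assign}
Condition on the order of the machines. For every machine $i$ and all jobs $j\ne k$,
\[
\E[X_{i,j}]=y_{i,j}\qquad\text{and}\qquad \E[X_{i,j}X_{i,k}]\le r_{i,j}r_{i,k}\E[Z_{i,j}Z_{i,k}].
\]
\end{lemma}

\begin{proof}
We have $X_{i,j}=Z_{i,j}\prod_{h\text{ before }i}(1-Z_{h,j})$, and different machines are independent. The first machine $h$ has $r_{h,j}=1$, and for any $h$ the number $r_{h,j}(1-q_{h,j})=r_{h,j}-y_{h,j}$ is the $r$-value of $j$ at the next machine. Hence $\prod_{h\text{ before }i}(1-q_{h,j})=r_{i,j}$ and $\E[X_{i,j}]=q_{i,j}r_{i,j}=y_{i,j}$. By Lemma~\ref{lem:pivot}(a),
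\[
\E[(1-Z_{h,j})(1-Z_{h,k})]\le(1-q_{h,j})(1-q_{h,k}).
\]
Multiplying over all $h$ before $i$ gives the second statement.
\end{proof}

\paragraph{Reducing to a Prefix}
We compare the two costs machine by machine. Fix a machine $i$, drop it from the subscripts, and number the jobs of $J_i$ as $1,\dots,n$ in Smith order. The schedule and the LP solution pay
\[
\sum_{j}w_jX_j\sum_{k\le j}p_kX_k\qquad\text{and}\qquad\sum_jw_j\sum_sx_{j,s}(s+p_j)
\]
on this machine. Put $\rho_j=w_j/p_j$ and $\rho_{n+1}=0$, so that $w_j=p_j\sum_{\ell\ge j}(\rho_\ell-\rho_{\ell+1})$. The two costs are then combinations, with the same coefficients $\rho_\ell-\rho_{\ell+1}\ge0$, of the quantities
\[
\ALG_S=\sum_{j\in S}p_jX_j\sum_{k\le j}p_kX_k\qquad\text{and}\qquad \LP_S=\sum_{j\in S}p_j\sum_sx_{j,s}(s+p_j)
\]
for the prefixes $S=\{1,\dots,\ell\}$. It therefore suffices to prove $\E[\ALG_S]\le\alpha\,\LP_S$ for each non-empty prefix $S$. Fix one. From now on all sums over jobs range over $S$, and
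\[
L=\sum_j y_jp_j>0.
\]
Since $a_jq_j=y_jp_j$, this is the $L$ of Lemma~\ref{lem:pivot}(b) for either order of the machines.

\paragraph{Bounding the Cost of the Schedule}
This is the only place where the random order is used.

\begin{lemma}\label{lem:upper}
$\displaystyle 2\E[\ALG_S]\le\frac54L^2+\sum_jy_jp_j\Big(2p_j-\frac12\min\{p_j,L\}\Big)$.
\end{lemma}

\begin{proof}
We have $2\,\ALG_S=2\sum_jp_j^2X_j+\sum_{j\ne k}p_jp_kX_jX_k$. Given the order of the machines, Lemmas~\ref{lem:assign} and~\ref{lem:pivot}(b) bound its expectation by
\[
2\sum_jy_jp_j^2+\sum_{j\ne k}a_ja_k\E[Z_jZ_k]\le 2\sum_jy_jp_j^2+\frac54L^2-\sum_jy_jp_j\min\{r_jp_j,L\}.
\]
As $r_j\le1$, we have $\min\{r_jp_j,L\}\ge r_j\min\{p_j,L\}$. The values of $r_j$ for the two orders add up to $1+y_j$, so their average is at least $1/2$.
\end{proof}

\paragraph{Bounding the Cost of the LP}
This is the only place where Constraint~\eqref{eq:capacity} is used.

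\begin{lemma}\label{lem:lower}
For every $\tau>0$,
\[
2\,\LP_S\ge-\tau^2+\sum_jy_j\varphi(p_j),\qquad\text{where}\quad
\varphi(p)=\begin{cases}p^2+2p\tau&\text{if }p\le\tau,\\ 2p^2+\tau^2&\text{if }p\ge\tau.\end{cases}
\]
\end{lemma}

\begin{proof}
The intervals $(s,s+p_j]$ have integer endpoints and lie in $(0,T]$, so \eqref{eq:capacity} holds for every real $t>0$. Multiplying it by $2(\tau-t)_+$ and integrating over $t$ gives
\[
\tau^2\ge\sum_{j,s}x_{j,s}\cdot2\int_s^{s+p_j}(\tau-t)_+\dt .
\]
We also have $2p_j(s+p_j)=p_j^2+2\int_s^{s+p_j}t\dt$ and $t+(\tau-t)_+=\max\{t,\tau\}$. Therefore
\[
2\,\LP_S+\tau^2\ge\sum_{j,s}x_{j,s}\Big(p_j^2+2\int_s^{s+p_j}\max\{t,\tau\}\dt\Big).
\]
The integrand is non-decreasing, so the expression in parentheses is smallest at $s=0$, where it equals $\varphi(p_j)$.
\end{proof}

\paragraph{Comparing the Two Bounds}
Take $\tau=L/\sqrt\alpha$. Using $L^2=\sum_jy_jp_jL$, we can write Lemmas~\ref{lem:upper} and~\ref{lem:lower} as
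\[
2\E[\ALG_S]\le-L^2+\sum_jy_j\,g(p_j)\qquad\text{and}\qquad 2\alpha\,\LP_S\ge-L^2+\sum_jy_j\,\alpha\varphi(p_j),
\]
where
\[
g(p)=\max\Big\{\frac32p^2+\frac94pL,\ \ 2p^2+\frac74pL\Big\}.
\]
It remains to check that $\alpha\varphi(p)\ge g(p)$ for all $p>0$. For $p\ge\tau$ we have $\alpha\varphi(p)=\frac{177}{64}p^2+L^2$. Subtracting the two terms in the maximum from this leaves
\[
\Big(\frac98p-L\Big)^2\qquad\text{and}\qquad\Big(\frac78p-L\Big)^2,
\]
and both are non-negative. For $p\le\tau$ we have $p<L$, so the first term attains the maximum and
\[
\frac{\alpha\varphi(p)-g(p)}{p}=\Big(\alpha-\frac32\Big)p+2\alpha\tau-\frac94L .
\]
The right side is decreasing in $p$, and it is non-negative at $p=\tau$ by the previous case. Thus $\E[\ALG_S]\le\alpha\,\LP_S$, which proves Theorem~\ref{thm:main}.\qed

\paragraph{Remarks}
The algorithm reads the weights only through the Smith orders, and the analysis treats each machine separately. So Theorem~\ref{thm:main} holds, with the same proof, for machine-dependent weights $w_{i,j}$. The best earlier ratio that we know in that setting is $1.387$ \cite{HLRV26}. The rounding of \cite{Li17} does not read the weights at all. That feature is not part of the theorem stated there, and our algorithm does not share it.

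\end{document}
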